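\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\bq}{\mathbf q}
\newcommand{\lec}{\le_{\mathrm{coeff}}}

\title[Diagram characters need not be Lorentzian]{Prescribed coefficients of diagram characters and the failure of the Lorentzian property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We answer in the negative the question of Huh, Matherne,
M\'esz\'aros, and St.~Dizier whether every dual flagged Weyl
character is Lorentzian after normalization. In fact, the
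coefficients of these characters are locally unconstrained.
Every homogeneous polynomial with nonnegative coefficients can be
approximated, up to a scalar and a monomial, by fixing some of the
exponents in such a character. In particular, the coefficients along
a root string can occur in any relative order. Unimodality fails even
along a simple root. We also prove that it is NP-hard to approximate
a coefficient within an exponential factor. All of these results come
from a family of diagrams whose characters approximate weighted
independence polynomials of graphs.
\end{abstract}
\maketitle

\section{Introduction}

A diagram $D$ of boxes in a grid determines a flagged Weyl module.
Its dual character $\chi_D$ is a homogeneous polynomial with
nonnegative integer coefficients, called a \emph{diagram character}
in~\cite{HMS}. Schubert polynomials and key polynomials are the best
known examples~\cite{FMS}. We study how much of the regularity of
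their coefficients persists for arbitrary diagrams.

For supports, nothing is lost. Fink, M\'esz\'aros, and
St.~Dizier~\cite{FMS} proved that the exponents occurring in $\chi_D$
are always the lattice points of a generalized permutahedron. The
theory of Lorentzian polynomials of Br\"and\'en and Huh~\cite{BH}
offers a quantitative form of this property. The \emph{normalization}
of a polynomial $\sum_\gamma m_\gamma x^\gamma$ is
$\sum_\gamma m_\gamma x^\gamma/\gamma!$. If it is Lorentzian, then the
support has the form just described, and
\begin{equation}\label{eq:lc}
 m_\gamma^2\ge m_{\gamma+e_i-e_j}\,m_{\gamma-e_i+e_j}
\end{equation}
for all $\gamma,i,j$; see~\cite[Proposition~4.4]{BH}. Huh, Matherne,
M\'esz\'aros, and St.~Dizier~\cite{HMMS} showed that normalized Schur
polynomials are Lorentzian. They conjectured the same for Schubert,
key, and skew Schur polynomials, and raised the question for all
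diagram characters. The general statement is recorded as a conjecture
in~\cite[Section~1]{LZZ}.

The known cases all point to a positive answer. Zhang~\cite{Zhang}
settled the skew Schur case, and Nguyen-Dang and Wang~\cite{NW} proved
the Schubert and key cases. Peng, Lin, and
Sun~\cite[Remark~1.2]{PLS} obtained the property whenever $\chi_D$ is
the product of the characters of its columns. Han, Ma, and
Sun~\cite{HMS} factored $\chi_D$ along the components of a graph on
the columns of $D$, their column interaction graph. Since the property
is preserved by products~\cite[Corollary~3.8]{BH}, this reduces the
question to diagrams for which that graph is connected.

We show that the answer is negative, and that nearby coefficients of a
diagram character can have any proportions whatever. Choose rows
$a_1<\cdots<a_n$ and write $t_j=x_{a_j}$. Regard $\chi_D$ as a
polynomial in the remaining variables. The coefficient of a monomial
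in those variables is a homogeneous polynomial in $t_1,\ldots,t_n$,
which we call a \emph{slice} of $\chi_D$. When $n=2$, the sequence of
coefficients of a slice is a \emph{root string}. Thus \eqref{eq:lc}
says that all root strings are log-concave.

\begin{theorem}\label{thm:main}
Let $f(t_1,\ldots,t_n)$ be homogeneous of degree $k\ge1$ with
nonnegative real coefficients, and let $\varepsilon>0$. Some diagram
character has a slice of the form
\[
 \kappa\,t^\alpha\tilde f,
\]
where $\kappa>0$, the polynomial $\tilde f$ is homogeneous of degree
$k$, and every coefficient of $\tilde f-f$ has absolute value less
than $\varepsilon$.

In particular, the nonzero terms of a root string can occur in any
prescribed strict order, and there are diagram characters whose
normalizations are not Lorentzian.
\end{theorem}

Consequently, \eqref{eq:lc} cannot be repaired by inserting a constant
factor or by weakening it to unimodality. More generally, suppose that
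a weak homogeneous polynomial inequality in finitely many coefficients
holds at every position in every slice. Then it holds for arbitrary
nonnegative numbers. Example~\ref{ex:explicit} gives an explicit root
string with three nonzero terms, of which the middle one is the
smallest.

The rows $a_j$ in our proof of Theorem~\ref{thm:main} are not
consecutive. The first $n$ rows can be used instead if the variables
are rescaled, an operation that does not affect~\eqref{eq:lc}. We say
that a sequence \emph{has $r$ peaks} if it has a subsequence
$m_1>m_2<m_3>\cdots<m_{2r-1}$.

\begin{theorem}\label{thm:simple}
For $f$ and $\varepsilon$ as above, there are a slice
$g(x_1,\ldots,x_n)$ of a diagram character and positive numbers
$\tau_1,\ldots,\tau_n$ such that $g(\tau_1t_1,\ldots,\tau_nt_n)$ has
the form in Theorem~\ref{thm:main}. Moreover, for every $r$, some
diagram character has a root string in $x_1,x_2$ with $r$ peaks,
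without any rescaling.
\end{theorem}

The contrast between supports and coefficients has a computational
form. Whether a coefficient of $\chi_D$ vanishes can be decided in
polynomial time, because \cite{FMS} makes this a matroid union
problem; see also Adve, Robichaux, and Yong~\cite{ARY}. Even a very
rough estimate of its size is hard to obtain.

\begin{theorem}\label{thm:hard}
There is a constant $\eta>0$ for which the following problem is
NP-hard: given a diagram $D$ in an $N\times N$ grid and an exponent
$\gamma$, approximate $[x^\gamma]\chi_D$ within a factor
$2^{\eta N}$.
\end{theorem}

The three theorems rest on one construction. Given a graph, we attach
a block of columns to each vertex. Minors from nonadjacent blocks have
independent products, whereas minors from adjacent blocks satisfy so
many quadratic relations that their products are negligible. A
suitable slice therefore counts independent sets, up to a small error.
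Two ideas from elsewhere lie behind this. The uneven growth of
products of vector spaces is modeled on Ruzsa's examples of unevenly
growing sumsets~\cite{Ruzsa}. The use of joins of graphs to prescribe
a sequence follows Alavi, Malde, Schwenk, and Erd\H{o}s~\cite{AMSE},
who showed that the numbers of independent sets of successive sizes
can occur in any order. Apart from Hoeffding's inequality and a
standard hardness result for independent sets, the proofs use only
linear algebra.

In Section~\ref{sec:columns} we introduce the columns that we need and
express a slice in terms of ratios of their minors.
Section~\ref{sec:graph} constructs the diagram of a graph and
estimates its slices. Theorems~\ref{thm:main} and~\ref{thm:simple} are
proved in Section~\ref{sec:prescribed}, and Theorem~\ref{thm:hard} in
Section~\ref{sec:hard}.

\section{Staircase columns and slices}\label{sec:columns}
We work over $\CC$ and write $[r]=\{1,\ldots,r\}$. For spaces $L,L'$
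of polynomials, $LL'$ is the span of the products of an element of $L$
and an element of $L'$. The relation $\lec$ compares polynomials
coefficient by coefficient.

\subsection{Diagram characters}
A diagram is a list $D=(D_1,\ldots,D_m)$ of subsets of $[N]$, called
its columns. Rows are numbered from the top. A set $E\subseteq[N]$ is
\emph{allowed} for a column $C$ if
\[
 |E|=|C|\qquad\text{and}\qquad
 |E\cap[r]|\ge|C\cap[r]|\quad\text{for all }r.
\]
Let $Y=(y_{ij})$ be the upper triangular $N\times N$ matrix whose
entries with $i\le j$ are indeterminates. Let $Y^E_C$ be its submatrix
with rows $E$ and columns $C$. As in~\cite{FMS,HMS}, the coefficient
$[x^\gamma]\chi_D$ is the dimension of the span of the products
\begin{equation}\label{eq:products}
 \prod_{s=1}^m\det\bigl(Y^{E_s}_{D_s}\bigr),
\end{equation}
where each $E_s$ is allowed for $D_s$ and each row $i$ belongs to
exactly $\gamma_i$ of the sets $E_s$. Adding empty columns, or empty
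rows at the bottom, has no effect on $\chi_D$.

\subsection{Staircase columns}
We divide the rows as follows. There are $\ell$ disjoint intervals of
rows, called \emph{levels} and numbered from top to bottom. The first
row of level $i$ is its \emph{pivot} $p_i$, and its other rows form a
nonempty set $Q_i$. Outside the levels there are $n$ \emph{active
rows} $a_1<\cdots<a_n$, all above level $\ell$, and one \emph{bottom
row} $b$, below level $\ell$. Let $\nu_j$ be the number of the first
level below $a_j$. Put
\[
 P=\{p_1,\ldots,p_\ell\},\qquad A=\{a_1,\ldots,a_n\}.
\]

For $c\in[n]$ and
$\bq=(q_1,\ldots,q_\ell)\in Q_1\times\cdots\times Q_\ell$, define the
\emph{staircase column}
\[
 C(c,\bq)=\{a_1,\ldots,a_{c-1}\}\cup\{q_1,\ldots,q_\ell\}\cup\{b\}.
\]
We call $c$ its \emph{color}.

It is convenient to set $p_{\ell+1}=q_{\ell+1}=b$ and
$Q_{\ell+1}=\{b\}$. For $q\in Q_i$ and a row $r<p_i$, let
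\[
 u(r,q)=y_{rq}/y_{p_iq}.
\]
These ratios are algebraically independent: their numerators are
distinct, and no numerator occurs as a denominator. For $j\in[n]$,
define a polynomial in these ratios by
\begin{equation}\label{eq:z}
 z_j(\bq)=\sum_{\nu_j\le i_1<\cdots<i_s=\ell+1}(-1)^{s-1}
 u(a_j,q_{i_1})\,u(p_{i_1},q_{i_2})\cdots u(p_{i_{s-1}},q_{i_s}).
\end{equation}
The sum runs over chains of all lengths $s\ge1$. It depends only on
the entries $q_i$ with $i\ge\nu_j$.

\begin{lemma}\label{lem:minors}
Let $C=C(c,\bq)$ and $E_0=P\cup\{a_1,\ldots,a_{c-1}\}$. The sets $E$
that are allowed for $C$ and satisfy
$P\subseteq E\subseteq P\cup A\cup\{b\}$ are
\[
 E_0\cup\{b\}\qquad\text{and}\qquad E_0\cup\{a_j\}\quad(c\le j\le n).
\]
The minor for the first set is nonzero, and
\[
 \det\bigl(Y_C^{E_0\cup\{a_j\}}\bigr)
 =\pm z_j(\bq)\det\bigl(Y_C^{E_0\cup\{b\}}\bigr)
 \qquad(c\le j\le n).
\]
\end{lemma}
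\begin{proof}
Suppose $c>1$. The sets $C$ and $P\cup A\cup\{b\}$ have the same
number of elements in $[a_{c-1}]$, so an allowed set $E$ as in the
statement contains $a_1,\ldots,a_{c-1}$. Hence $E\supseteq E_0$, which
is also clear for $c=1$. Since $|E|=|E_0|+1$, the set $E$ is one of
those listed.

Conversely, write $E_0\cup\{b\}$ and $C$ in increasing order. This
matches $a_i$ with $a_i$ for $i<c$, and $p_i$ with $q_i$ for
$i\le\ell+1$. Thus $E_0\cup\{b\}$ is allowed, and it remains allowed
when $b$ is replaced by a higher row. In this matching, each row index
exceeds all the earlier column indices. The matrix
$Y_C^{E_0\cup\{b\}}$ is therefore upper triangular with nonzero
diagonal.

Divide each column of this matrix by its diagonal entry, obtaining
$I+U$ with $U$ strictly upper triangular. Let $\xi$ be row $a_j$ of
$Y$, restricted to $C$ and divided by the same entries. Up to sign,
the ratio of the two minors is the determinant of $I+U$ with its last
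row replaced by $\xi$. By Cramer's rule, this is the last coordinate
of
\[
 \xi(I+U)^{-1}=\xi-\xi U+\xi U^2-\cdots.
\]
Since $j\ge c$, the vector $\xi$ is supported on the columns $q_i$
with $i\ge\nu_j$, which are the final columns of $C$. Its entries
there are $u(a_j,q_i)$, and the entries of $U$ in the corresponding
block are $u(p_i,q_{i'})$ for $i<i'$. Expanding the matrix products
gives~\eqref{eq:z}.
\end{proof}

\begin{example}\label{ex:small}
Take $n=1$, $a_1=1$, and $b=9$, with two levels given by $p_1=2$,
$Q_1=\{3,4\}$, $p_2=5$, and $Q_2=\{6,7,8\}$. For the column
$\{r,s,9\}$ with $r\in Q_1$ and $s\in Q_2$,
\begin{align*}
 z_1(r,s)&=\det\begin{pmatrix}
 1&u(2,s)&u(2,9)\\0&1&u(5,9)\\u(1,r)&u(1,s)&u(1,9)
 \end{pmatrix}\\
 &=u(1,9)-u(1,r)u(2,9)-u(1,s)u(5,9)+u(1,r)u(2,s)u(5,9).
\end{align*}
Only the last term depends on both $r$ and $s$. Hence the mixed
difference $z_1(4,s)-z_1(3,s)-z_1(4,6)+z_1(3,6)$ factors as
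\[
 \bigl(u(1,4)-u(1,3)\bigr)\bigl(u(2,s)-u(2,6)\bigr)u(5,9).
\]
Factorizations of this kind produce the relations in
Lemma~\ref{lem:link}.
\end{example}

\subsection{Slices in the active rows}
Let $D$ consist of the staircase columns $C(c_s,\bq^{(s)})$ for
$s\in[m]$. For $0\le k\le m$, let $g_k(t_1,\ldots,t_n)$ be the slice
of $\chi_D$ in the active rows that belongs to the monomial
\[
 x_b^{m-k}\prod_{p\in P}x_p^m .
\]
Let $\alpha_j$ be the number of columns of color greater than $j$.

\begin{proposition}\label{prop:slice}
We have
\[
 g_k=t^\alpha\sum_{|\beta|=k}(\dim Z_\beta)\,t^\beta,
\]
where $Z_\beta$ is spanned by the products
$\prod_{s\in J}z_{j_s}(\bq^{(s)})$ with $J\subseteq[m]$, $|J|=k$,
$c_s\le j_s\le n$, and $\prod_{s\in J}t_{j_s}=t^\beta$.
\end{proposition}
\begin{proof}
A product~\eqref{eq:products} contributes to $g_k$ exactly when
$P\subseteq E_s\subseteq P\cup A\cup\{b\}$ for all $s$ and the set
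$J=\{s:b\notin E_s\}$ has size $k$. By Lemma~\ref{lem:minors}, each
$E_s$ with $s\in J$ uses an active row $a_{j_s}$ with $j_s\ge c_s$ in
place of $b$. The weight of the product in the active rows is then
$t^\alpha\prod_{s\in J}t_{j_s}$. Divide every such product by the
fixed nonzero product in which all the $E_s$ contain $b$. This
preserves dimensions and gives, up to sign, the stated generators of
$Z_\beta$.
\end{proof}

\section{Diagrams attached to graphs}\label{sec:graph}
We now arrange staircase columns into blocks indexed by the vertices
of a graph. Throughout the rest of the paper,
\[
 \theta=35/36.
\]

\subsection{The construction}
Let $G$ be a simple graph with vertex set $V$. Choose an integer
$\Delta\ge1$ that is at least the maximum degree of $G$. Add loops,
several at a vertex if necessary, until each vertex lies on exactly
$\Delta$ edges, a loop being counted once. Adjacency and independence
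always refer to the original graph. Give each vertex $v$ a color
$c(v)\in[n]$, with no restriction on neighbors, and fix integers
$h,d\ge1$.

We specify the levels together with a nonempty set
$S^v_i\subseteq Q_i$ for each vertex $v$ and level $i$.
\begin{enumerate}
\item The first $h$ levels are the \emph{upper levels}. All active
rows lie above level $h$. At each upper level, the sets $S^v_i$ are
pairwise disjoint and their union is $Q_i$. Their sizes and the
positions of the active rows will be chosen in the applications.
\item The remaining levels come in consecutive pairs $(i,i+1)$, with
$d$ pairs for every edge or loop $e$. In such a pair, $|Q_i|=3$ and
$|Q_{i+1}|=4$. If $v$ lies on $e$, then $S^v_i$ consists of the first
two rows of $Q_i$, and $S^v_{i+1}$ of the first three rows of
$Q_{i+1}$. Otherwise each of $S^v_i,S^v_{i+1}$ consists of the last
row of its level.
\end{enumerate}
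Put $S^v=S^v_1\times\cdots\times S^v_\ell$. The diagram $D(G,d)$ has
the columns
\[
 C(c(v),\bq)\qquad(v\in V,\ \bq\in S^v).
\]
Set $\Lambda=6^{\Delta d}$, and define
\[
 w_{v,j}=\prod_{i=\nu_j}^h|S^v_i|,\qquad
 \lambda_v=\sum_{j=c(v)}^n w_{v,j}\,t_j,\qquad
 I_k=\sum_{X}\prod_{v\in X}\lambda_v,
\]
where $X$ runs over the independent sets of size $k$ in $G$. The forms
$\lambda_v$ and $I_k$ do not depend on $d$.

\begin{theorem}\label{thm:graph}
For $1\le k\le|V|$, the slice $g_k$ of $\chi_{D(G,d)}$ satisfies
\[
 I_k\lec\frac{g_k}{\Lambda^kt^\alpha}
 \lec I_k+\theta^d\Bigl(\sum_{v\in V}\lambda_v\Bigr)^k .
\]
In particular, $g_k/(\Lambda^kt^\alpha)$ tends to $I_k$ as
$d\to\infty$.
\end{theorem}

The lower bound comes from leading monomials. For the upper bound, we
show that each pair of levels shared by two blocks lowers the obvious
bound on the dimension of their product by the factor $\theta$.

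\subsection{Linked blocks}
Let $S=S_1\times\cdots\times S_\ell$ with
$\varnothing\ne S_i\subseteq Q_i$. For $j\in[n]$, put
\[
 L_j(S)=\operatorname{span}\{z_j(\bq):\bq\in S\},\qquad
 |S|_j=\prod_{i=\nu_j}^{\ell}|S_i|.
\]
Then $\dim L_j(S)\le|S|_j$. Two such sets $S,S'$, possibly equal, are
\emph{linked at $i$} if $\nu_n\le i<\ell$ and
\[
 S_i=S'_i\text{ has two elements},\qquad
 S_{i+1}=S'_{i+1}\text{ has three elements}.
\]
Because the two sizes differ, distinct links occupy disjoint pairs of
levels.

\begin{lemma}\label{lem:link}
If $S$ and $S'$ are linked at $d$ or more indices, then for all
$j,j'\in[n]$,
\[
 \dim\bigl(L_j(S)L_{j'}(S')\bigr)\le\theta^d\,|S|_j\,|S'|_{j'}.
\]
\end{lemma}
\begin{proof}
The space $L_j(S)L_{j'}(S')$ is the image of the linear map
\[
 \mu:\bigotimes_{i=\nu_j}^{\ell}\CC^{S_i}\otimes
     \bigotimes_{i=\nu_{j'}}^{\ell}\CC^{S'_i}\longrightarrow\CC[u]
\]
that sends the basis vector indexed by $\bq,\bq'$ to
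$z_j(\bq)z_{j'}(\bq')$. Its source has dimension $|S|_j|S'|_{j'}$.

Consider a link at $i$, with $S_i=\{r_0,r_1\}$ and
$S_{i+1}=\{s_0,s_1,s_2\}$. Let $W_i$ be the product of the four tensor
factors at levels $i$ and $i+1$, so that $\dim W_i=36$. Define
\[
 \delta_\sigma=(e_{r_1}-e_{r_0})\otimes(e_{s_\sigma}-e_{s_0})
 \quad(\sigma=1,2),\qquad
 \rho_i=\delta_1\otimes\delta_2-\delta_2\otimes\delta_1\in W_i.
\]
The vectors $\delta_1,\delta_2$ are independent, so $\rho_i\ne0$.

Fix the entries of $\bq$ at all other levels, and write $z(r,s)$ for
$z_j(\bq)$ with $q_i=r$ and $q_{i+1}=s$. A term of~\eqref{eq:z}
depends on the entry at a given level only if its chain contains that
level. Therefore, in the mixed difference
\[
 F_\sigma=z(r_1,s_\sigma)-z(r_0,s_\sigma)-z(r_1,s_0)+z(r_0,s_0),
\]
only the chains containing both $i$ and $i+1$ survive. In such a chain
the two levels are consecutive, so the only factor involving $q_{i+1}$
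is $u(p_i,q_{i+1})$. It follows that
\[
 F_\sigma=\bigl(u(p_i,s_\sigma)-u(p_i,s_0)\bigr)H,
\]
with $H$ independent of $\sigma$. In the same way, after fixing the
other entries of $\bq'$, the mixed differences of $z_{j'}(\bq')$ are
$F'_\sigma=\bigl(u(p_i,s_\sigma)-u(p_i,s_0)\bigr)H'$. Hence
\[
 F_1F'_2-F_2F'_1=0.
\]

Thus $\mu$ vanishes on the tensor product of $\rho_i$ with every basis
vector of the remaining factors. This holds for each link. So $\mu$
factors through the tensor product in which $d$ of the spaces $W_i$
are replaced by the quotients $W_i/\CC\rho_i$, each of dimension $35$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Each vertex lies on $\Delta$ edges or loops, so
$|S^v|_j=\Lambda w_{v,j}$. If $v$ and $v'$ are equal or adjacent, then
$S^v$ and $S^{v'}$ are linked at $d$ or more indices. Fix $\beta$ with
$|\beta|=k$. Each generator of the space $Z_\beta$ in
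Proposition~\ref{prop:slice} uses $k$ columns. Call it \emph{free} if
these columns belong to $k$ distinct, pairwise nonadjacent vertices.

A free generator is specified by an independent set $X$ of size $k$,
indices $j_v\ge c(v)$ with $\prod_{v\in X}t_{j_v}=t^\beta$, and rows
$q^v_i\in S^v_i$ for $v\in X$ and $\nu_{j_v}\le i\le\ell$. Every such
choice occurs, and the number of choices is $\Lambda^k[t^\beta]I_k$.

We claim that these choices give linearly independent polynomials. The
longest chain in~\eqref{eq:z} is unique. Hence the part of highest
degree of a free generator is, up to sign, the monomial
\[
 \prod_{v\in X}\Bigl(u\bigl(a_{j_v},q^v_{\nu_{j_v}}\bigr)
 \prod_{i=\nu_{j_v}}^{\ell}u\bigl(p_i,q^v_{i+1}\bigr)\Bigr).
\]
It suffices to recover the choices from this monomial. Since
$\nu_{j_v}\le h$, each $v\in X$ contributes a variable whose second
argument lies in $S^v_h$. These sets are disjoint, so the monomial
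determines $X$. The index $j_v$ is read from the unique variable whose
first argument is an active row and whose second argument lies in one
of $S^v_1,\ldots,S^v_h$. Finally, if $|S^v_i|>1$, then $S^v_i$ is
disjoint from $S^{v'}_i$ for every other $v'\in X$, because $v$ and
$v'$ are not adjacent. So each $q^v_i$ is determined. This proves the
claim and the lower bound.

Every generator that is not free lies in a space
\[
 L_{j_1}(S^{v_1})\cdots L_{j_k}(S^{v_k}),
\]
where $j_s\ge c(v_s)$, $t_{j_1}\cdots t_{j_k}=t^\beta$, and $v_1,v_2$
are equal or adjacent. Lemma~\ref{lem:link}, applied to the first two
factors, bounds the dimension of this space by
$\theta^d\Lambda^k\prod_sw_{v_s,j_s}$. Summing over the sequences
$(v_1,j_1),\ldots,(v_k,j_k)$ gives at most
$\theta^d\Lambda^k[t^\beta](\sum_v\lambda_v)^k$. Adding the number of
free generators proves the upper bound.
\end{proof}

\begin{remark}
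Every column of $D(G,d)$ omits row $p_1$ and contains row $b$. The
column interaction graph of~\cite{HMS} is therefore complete, whatever
$G$ is. The graph $G$ is encoded in the number of relations between
two blocks. The columns of $D(G,d)$ are distinct, and the proof works
over any field.
\end{remark}

\section{Slices with prescribed coefficients}\label{sec:prescribed}
We apply Theorem~\ref{thm:graph} to complete multipartite graphs whose
parts $V_1,\ldots,V_R$ all have size $k$. The independent sets of size
$k$ are the parts themselves, so
\begin{equation}\label{eq:join}
 I_k=\sum_{s=1}^R\prod_{v\in V_s}\lambda_v .
\end{equation}

\subsection{Arbitrary slices}
Placing an upper level below each active row lets us make each
$\lambda_v$ nearly proportional to a single variable.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After approximating the coefficients of $f$ by positive rational
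numbers and clearing denominators, we may assume that $f$ is a sum of
$R\ge1$ monomials, with repetitions allowed. Take the complete
multipartite graph above, and color $V_s$ so that
$\prod_{v\in V_s}t_{c(v)}$ is the $s$th monomial.

Let $h=n$ and put $a_j$ directly above $p_j$, so that $\nu_j=j$. For a
positive integer $T$, let $|S^v_i|=T$ at level $i=c(v)$, and let
$|S^v_i|=1$ at the other upper levels. Then
\[
 \lambda_v=T\,t_{c(v)}+t_{c(v)+1}+\cdots+t_n .
\]
By~\eqref{eq:join}, $T^{-k}I_k$ tends to $f$ as $T\to\infty$. Choose
$T$ large, and then choose $d$ large. By Theorem~\ref{thm:graph}, the
polynomial
\[
 \tilde f=\frac{g_k}{(T\Lambda)^k\,t^\alpha}
\]
is then as close to $f$ as we wish.

For $n=2$, give $f$ distinct positive coefficients in the prescribed
order. For small $\varepsilon$, the coefficients of $\tilde f$ are
positive and in the same order. If some coefficient is smaller than
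both of its neighbors, then \eqref{eq:lc} fails, and the normalization
of the character is not Lorentzian.
\end{proof}

\begin{example}\label{ex:explicit}
Apply the construction to $f=t_1^2+t_2^2$ with $T=3$. The graph is a
$4$-cycle whose vertices alternate between the two colors, and we take
$\Delta=2$. The linear forms are $3t_1+t_2$ and $3t_2$, each occurring
twice. Hence
\[
 I_2=9t_1^2+6t_1t_2+10t_2^2,\qquad
 [t_1t_2]\Bigl(\sum_v\lambda_v\Bigr)^2=[t_1t_2](6t_1+8t_2)^2=96.
\]
The first four terms of the binomial expansion show that
$(1+1/35)^{25}>2$, so $\theta^{25}<1/2$. For $d=125$ we get
$96\,\theta^d<3$. The three coefficients of $g_2/t^\alpha$ therefore
satisfy
\[
 m_{20}\ge9\Lambda^2,\qquad
 6\Lambda^2\le m_{11}<9\Lambda^2,\qquad
 m_{02}\ge10\Lambda^2,
\]
where $\Lambda=6^{250}$. This root string is neither log-concave nor
unimodal. The diagram has $3+2\cdot9+500\cdot9=4521$ rows and
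$12\Lambda$ columns.
\end{example}

\begin{remark}
The failure of~\eqref{eq:lc} can be exponential in the number of rows.
Use the same colored $4$-cycle with $h=2r$, placing $a_1$ directly
above $p_1$ and $a_2$ directly above $p_{r+1}$. Give the vertices of
color $1$ two rows in each of the first $r$ upper levels and one row
in each of the last $r$. Do the opposite for color $2$. The forms
become $2^rt_1+t_2$ and $2^rt_2$. With $d=25r$,
Theorem~\ref{thm:graph} gives
\[
 m_{20},\,m_{02}\ge4^r\Lambda^2,\qquad m_{11}\le14\cdot2^r\Lambda^2,
\]
in a diagram with $914r+3$ rows.
\end{remark}

\subsection{Slices in the first rows}
Now take $h=1$ and $a_j=j$, so that all active rows precede the first
level. In this arrangement,
\begin{equation}\label{eq:first}
 \lambda_v=|S^v_1|\,(t_{c(v)}+\cdots+t_n).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Use the colored graph from the proof of Theorem~\ref{thm:main}, with
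$|S^v_1|=T^{c(v)}$ and $\tau_j=T^{-j}$. The substitution
$t_j\mapsto\tau_jt_j$ turns~\eqref{eq:first} into
\[
 t_{c(v)}+T^{-1}t_{c(v)+1}+T^{-2}t_{c(v)+2}+\cdots.
\]
Thus $I_k(\tau_1t_1,\ldots,\tau_nt_n)$ tends to $f$ as $T\to\infty$.
The substitution multiplies $t^\alpha$ by a positive constant.
Choosing first $T$ and then $d$ large proves the first assertion.

For the second, let $n=2$ and $|S^v_1|=1$ for every $v$. The forms are
then $t_1+t_2$ for color $1$ and $t_2$ for color $2$. Let $M$ be a
positive integer and $k=4rM$. For each $s\in[r]$, take $2^{k-4sM}$
parts of size $k$, each with exactly $4sM$ vertices of color $1$.
By~\eqref{eq:join},
\[
 2^{-k}\,[t_1^it_2^{k-i}]I_k=\sum_{s=1}^r2^{-4sM}\binom{4sM}{i}.
\]
The $s$th summand is a binomial distribution with mean and mode $2sM$.
So the sum is at least $1/(k+1)$ for $i=2M,4M,\ldots,2rM$. An odd
multiple of $M$ is at distance at least $M$ from each mean, and there
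Hoeffding's inequality bounds the sum by $r\exp(-M/(2r))$. For large
$M$ this is less than $1/(k+1)$. The coefficients at
$i=2M,3M,\ldots,2rM$ then exhibit $r$ peaks. By
Theorem~\ref{thm:graph}, the same strict inequalities hold for
$g_k/t^\alpha$ when $d$ is large.
\end{proof}

\begin{remark}
Our counterexamples are large, and we do not know the least number of
rows for which the Lorentzian property fails. Our argument also does
not decide this property for the percentage-avoiding diagrams of
Reiner and Shimozono~\cite{RS}, or for the unflagged characters
studied in~\cite{LZZ}.
\end{remark}

\section{Hardness of approximating coefficients}\label{sec:hard}
For graphs of bounded degree and fixed $d$, the numbers of rows and
columns of $D(G,d)$ can be kept linear in $|V|$. We combine this with
the following theorem of Berman and Karpinski~\cite{BK}. There is a
constant $\delta>0$ such that, given a graph $G$ of maximum degree at
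most $3$ and an integer $1\le k\le|V|$, it is NP-hard to distinguish
between these two cases:
\begin{enumerate}
\item[(a)] $G$ has an independent set of size $k$;
\item[(b)] every independent set of $G$ has size at most
$k-\delta|V|$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix an integer $d$ with $\theta^{d\delta/2}\le1/32$. Given $G$ and
$k$, form $D(G,d)$ with $n=h=1$, $\Delta=3$, and $|S^v_1|=1$ for all
$v$. This diagram has $\Lambda|V|$ columns and at most
$3+|V|+27d|V|$ rows. It can be constructed in polynomial time, and it
fits in an $N\times N$ grid with $N\le K|V|$ for an absolute constant
$K$. By Proposition~\ref{prop:slice}, $\dim Z_k$ is the coefficient of
an explicit monomial in its character.

In case (a), Theorem~\ref{thm:graph} gives $\dim Z_k\ge\Lambda^k$.

In case (b), we use that $Z_k$ is contained in the sum of the spaces
$L_1(S^{v_1})\cdots L_1(S^{v_k})$, taken over the multisets
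$\{v_1,\ldots,v_k\}$ of vertices. There are at most $4^{|V|}$ such
multisets. From any one of them, remove pairs of equal or adjacent
vertices for as long as possible. What remains is an independent set,
so at least $\delta|V|/2$ pairs have been removed. Applying
Lemma~\ref{lem:link} to each pair gives
\[
 \dim Z_k\le4^{|V|}\,\theta^{d\delta|V|/2}\,\Lambda^k
 \le8^{-|V|}\Lambda^k .
\]

An approximation within a factor $2^{|V|}$ therefore distinguishes the
two cases. Since $N/K\le|V|$, we may take $\eta=1/K$.
\end{proof}

\end{document}
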